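\documentclass[a4paper]{amsproc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[all,cmtip]{xy}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Gml}{\mathbb G_{m,\log}}
\newcommand{\cO}{\mathscr O}
\newcommand{\cM}{\mathcal M}
\newcommand{\Galk}{\mathcal G_K}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\sst}{\mathrm{st}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\bt}{\mathbf{BT}}
\newcommand{\btlogd}{\mathbf{BT}^{\log}_{S,\mathrm d}}
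\newcommand{\Repz}{\mathbf{Rep}_{\Z_p}}
\newcommand{\Repq}{\mathbf{Rep}_{\Q_p}}
\newcommand{\isomto}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Fil}{Fil}

\title[Log $p$-divisible groups and Hilbert's Theorem 90]{Log $p$-divisible groups, semistable representations and Hilbert's Theorem 90}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cO_K$ be a henselian discrete valuation ring of residue characteristic $p>0$. Bertapelle, Wang and Zhao identified dual representable log $p$-divisible groups over $\cO_K$ with $p$-divisible groups over $K$ having semistable reduction. For $K$ complete of characteristic $0$ with perfect residue field, they also identified them with lattices in semistable representations of Hodge--Tate weights $0$ and $1$. We give a short proof of both equivalences, in the same generality. Homomorphisms extend by the valuative criterion of properness, and objects extend by Hilbert's Theorem 90. The statement on representations is reduced to the classical crystalline case by taking the kernel and the image of the monodromy operator.
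\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Throughout, $\cO_K$ is a henselian discrete valuation ring, $K$ is its fraction field, $\pi$ is a uniformizer, and the residue field $k$ has characteristic $p>0$. We allow $K$ to have characteristic $p$ and $k$ to be imperfect. Whenever $p$-adic Hodge theory is involved, we add the hypothesis
\begin{itemize}
\item[$(\ast)$] $\cO_K$ is complete, $K$ has characteristic $0$, and $k$ is perfect.
\end{itemize}
Our aim is a short proof of Theorem \ref{main} below. We begin with the theorem on which it is modelled.

\subsection{The classical case: good reduction}
Write $\bt_{\cO_K}$ and $\bt_K$ for the categories of $p$-divisible groups over $\cO_K$ and over $K$. Assume $(\ast)$, and let $\Galk$ be the absolute Galois group of $K$. The Tate module $T_p$ identifies $\bt_K$ with the category $\Repz(\Galk)$ of continuous representations on finite free $\Z_p$-modules. We put $V_p=T_p\otimes\Q$, with values in $\Repq(\Galk)$. The superscripts $\cris$, $\sst$ and $\{0,1\}$ single out the representations that are crystalline, semistable, and of Hodge--Tate weights in $\{0,1\}$. The weight of $\Q_p(1)$ is $1$.

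\begin{mainthm}[Breuil, Fontaine, Kisin, Raynaud, Tate]\label{classical}
Under $(\ast)$, the Tate module of the generic fiber gives an equivalence
\[\bt_{\cO_K}\isomto\Repz^{\cris,\{0,1\}}(\Galk).\]
\end{mainthm}

This combines \cite[\S4]{Tate}, \cite[\S6.2]{Fon82}, \cite[Thm.~1.4]{Bre}, \cite[Cor.~2.2.6]{Kis} and \cite[Prop.~2.3.1]{Ray}. It includes $p=2$; see \cite[Thm.~2.2.1]{Liu}.

\subsection{The logarithmic case: semistable reduction}
Give $S=\Spec\cO_K$ its canonical log structure. Let $\btlogd$ be Kato's category of dual representable log $p$-divisible groups over $S$ (Definition \ref{def.log}). Let $\bt_K^{\sst}\subset\bt_K$ be the full subcategory of groups with semistable reduction in de Jong's sense (Definition \ref{def.sst}). The following is the main theorem of \cite{BWZ}.

\begin{mainthm}[Bertapelle, Wang, Zhao]\label{main}\leavevmode
\begin{enumerate}[(a)]
\item Passage to the generic fiber is an equivalence $\btlogd\isomto\bt_K^{\sst}$.
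\item Under $(\ast)$, the functors $T_p$ and $V_p$ give equivalences
\[\btlogd\isomto\Repz^{\sst,\{0,1\}}(\Galk),\qquad \btlogd\otimes\Q\isomto\Repq^{\sst,\{0,1\}}(\Galk).\]
\end{enumerate}
\end{mainthm}

Our proof has three steps.
\begin{enumerate}[(1)]
\item A homomorphism of generic fibers extends over the connected part by the theorem of Tate and de Jong. What remains is a question about sections over \'etale groups, which the valuative criterion answers.
\item A group with semistable reduction is the Baer sum of an extension defined over $\cO_K$ and the pull-back of an extension of an \'etale group by a multiplicative group. The second summand extends over $S$. Both facts follow from Hilbert's Theorem 90, the decomposition $K^\times=\cO_K^\times\times\pi^\Z$, and the equality $\Gml(S)=K^\times$.
\item For a semistable $V$ with weights in $\{0,1\}$, the monodromy operator defines an equivariant map $V(1)\to V$. Its image and kernel provide the filtration that de Jong's definition asks for.
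\end{enumerate}

\subsection{Comparison with earlier proofs}
In \cite{BWZ}, both full faithfulness and essential surjectivity in (a) are obtained by comparing categories of panach\'ee extensions at each finite level. That comparison relies on the first and second higher direct images from the Kummer log flat site to the flat site. Part (b) uses Kato's classification of log $p$-divisible groups in one direction, and Fargues' theory of $p$-divisible rigid analytic groups \cite{Far} in the other. A second route to (b), due to W\"urthen and Zhao \cite{WZ2}, combines log prismatic Dieudonn\'e theory with the prismatic classification of semistable lattices. See Inoue \cite{Ino} for that Dieudonn\'e theory over more general bases, and for a discussion of its foundations.

The proof below uses neither Kato's classification, nor rigid analytic groups, nor prisms. It computes no Kummer log flat cohomology, and it constructs a log $p$-divisible group in one step, with no gluing of finite levels. From log geometry we need only the facts (L1)--(L3) of \S\ref{s.log}, on which \cite{BWZ} also depends. The deep results that we quote are the theorem of Tate and de Jong and, for (b), Theorem \ref{classical}. The essential surjectivity in the latter takes the place of Fargues' theorems. Both results concern good reduction only.

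Several of the ideas have appeared before. The use of the connected-\'etale sequence in step (1), and of a Baer sum to prove that $V_p(H)$ is semistable, follow \cite{BWZ}. The class in $\Ext^2$ met in step (2) is a form of Grothendieck's obstruction \cite[Exp.~IX, \S9.3]{SGA7}, which \cite{BWZ} treats on the log site. We show that it already vanishes on the ordinary flat site, by Witt's argument for the Brauer group of a discretely valued field \cite[Ch.~XII, \S3]{Ser}. That the log flat topology allows one to extend $\mu_n$-torsors and biextensions by $\Gm$ was exploited by Gillibert \cite{Gil}. A general valuative criterion for log schemes is in \cite[\S3]{MW}. The map $V(1)\to V$ of step (3) was studied by Paugam \cite[\S1]{Pau}, who applied it to abelian varieties.

The paper \cite{BWZ} also proves separate theorems comparing the monodromies of Kato, Grothendieck and Fontaine. We neither use nor reprove them.

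Sections \ref{s.classical} and \ref{s.general} collect the results that we quote, together with a convenient form of de Jong's definition. Step (2) is carried out in Section \ref{s.ext}. Part (a) of Theorem \ref{main} is proved in Section \ref{s.a}, and part (b) in Section \ref{s.b}.

\section{Background on the classical case}\label{s.classical}

For an abelian sheaf $F$, we write $F_n$ for the kernel of $p^n$ on $F$. Cartier duality is denoted by $(\ )^*$. An extension of $p$-divisible groups, formed in fppf sheaves, is a $p$-divisible group \cite[I, (2.4.3)]{Mes}.

\begin{thm}[{\cite[Thm.~4]{Tate}, \cite[Cor.~1.2]{dJ}}]\label{TdJ}
For $G,G'\in\bt_{\cO_K}$, the map $\Hom(G,G')\to\Hom(G_K,G'_K)$ is bijective.
\end{thm}

Now assume $(\ast)$, and put $D_{\sst}(V)=(B_{\sst}\otimes_{\Q_p}V)^{\Galk}$. This is a filtered $(\varphi,N)$-module, with $N\varphi=p\varphi N$. Let $t$ be a generator of $\Z_p(1)\subset B_{\sst}$; it is invertible in $B_{\sst}$. We use the following standard facts from \cite[Exp.~II and III]{Fon94}.
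\begin{enumerate}[(F1)]
\item Semistable representations are Hodge--Tate. They are stable under direct sums, subquotients and Tate twists, and so are crystalline representations. On semistable representations $D_{\sst}$ is an exact, fully faithful tensor functor. The jumps of the filtration are the negatives of the Hodge--Tate weights, and $N=0$ if and only if the representation is crystalline.
\item Semistability may be tested after replacing $K$ by the completion of its maximal unramified extension.
\item An unramified representation is crystalline of weight $0$. Conversely, a semistable representation whose only weight is $0$ is unramified.
\item Let $x^\flat$ be a compatible system of $p$-power roots of $x\in K^\times$, with Kummer cocycle $c_x\colon\Galk\to\Z_p(1)$. The element $u_x=\log[x^\flat]$ of $B_{\sst}$ satisfies $g(u_x)-u_x=c_x(g)$.
\end{enumerate}
We recall the reason for the converse in (F3). The part of $D=D_{\sst}(V)$ of smallest slope is stable under $\varphi$ and $N$. By weak admissibility, all slopes are therefore nonnegative, and their sum is $0$. Thus $D$ has slope $0$, $N=0$, and $V=(W(\bar k)\otimes_{W(k)}D)^{\varphi=1}$ is unramified.

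\section{Generalities}\label{s.general}

\subsection{Log $p$-divisible groups}\label{s.log}
By a sheaf on $S$ we mean a sheaf for the Kummer log flat topology on fs log schemes over $S$ \cite[\S2]{Kato21}.

\begin{defn}[{\cite[1.4, 1.6, 4.1]{Kato23}}]\label{def.log}
An abelian sheaf $H$ on $S$ belongs to $\btlogd$ if $H=\varinjlim H_n$, multiplication by $p$ is surjective on $H$, and each $H_n$ and each $H_n^*=\mathcal Hom(H_n,\Gm)$ is represented by an fs log scheme that is Kummer log flat over $S$, with underlying scheme finite over $\cO_K$.
\end{defn}

The facts below are due to Kato.
\begin{enumerate}[(L1)]
\item The presheaf $\Gml\colon U\mapsto\Gamma(U,\cM_U^{\mathrm{gp}})$ is a sheaf. On it, the $p^n$-th power map is surjective with kernel $\mu_{p^n}$ \cite[3.2, 4.2]{Kato21}.
\item Pulling back the log structure of $S$ makes $\bt_{\cO_K}$ a full subcategory of $\btlogd$, and short exact sequences remain exact. The category $\btlogd$ is closed under extensions of abelian sheaves, and Cartier duality is an exact contravariant involution on it \cite[1.1, 1.5, 2.3, 3.5]{Kato23}.
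\item Each $H\in\btlogd$ sits in an exact sequence $0\to H^\circ\to H\to H^{\et}\to0$, where $H^\circ\in\bt_{\cO_K}$ is connected and $H^{\et}\in\bt_{\cO_K}$ is \'etale (\cite[2.7]{Kato23}, \cite[\S3.2, Prop.~3.9]{WZ1}).
\end{enumerate}

The \emph{generic fiber} $F_K$ of a sheaf $F$ on $S$ is its restriction to $K$-schemes with trivial log structure. A log scheme that is Kummer over such a scheme again has trivial log structure, so the coverings of such a scheme are just its fppf coverings. Hence $F\mapsto F_K$ is an exact functor to fppf sheaves over $K$. It takes $\Gml$ to $\Gm$, and $\btlogd$ into $\bt_K$.

\subsection{Semistable reduction}

\begin{defn}[{\cite[Def.~2.2]{dJ}}]\label{def.sst}
A group $H_K\in\bt_K$ has \emph{semistable reduction} if it has $p$-divisible subgroups $H_K^\mu\subseteq H_K^f$ with two properties. First, $H_K^f$ and $H_K/H_K^\mu$ are the generic fibers of groups $H^\dagger$ and $H^\ddagger$ in $\bt_{\cO_K}$. Second, the map $f\colon H^\dagger\to H^\ddagger$ extending $H_K^f\to H_K/H_K^\mu$ has a multiplicative $p$-divisible group as kernel and an \'etale $p$-divisible group as cokernel.
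\end{defn}

The second property can be checked on generic fibers.

\begin{lem}\label{criterion}
A group $H_K\in\bt_K$ has semistable reduction if and only if it has $p$-divisible subgroups $H_K^\mu\subseteq H_K^f$ such that
\[H_K^\mu,\qquad H_K^f,\qquad H_K/H_K^\mu,\qquad H_K/H_K^f\]
extend to groups $M$, $H^\dagger$, $H^\ddagger$, $E$ in $\bt_{\cO_K}$, with $M$ multiplicative and $E$ \'etale. In that case $H_K^f/H_K^\mu$ extends to some $B\in\bt_{\cO_K}$, and the natural maps over $K$ extend to exact sequences
\begin{equation}\label{two}
0\to M\to H^\dagger\to B\to0,\qquad 0\to B\to H^\ddagger\xrightarrow{q}E\to0.
\end{equation}
\end{lem}

\begin{proof}
For necessity, take $M=\ker f$ and $E=\coker f$. Conversely, Theorem \ref{TdJ} provides maps $M\to H^\dagger$ and $q\colon H^\ddagger\to E$. The map $q$ factors through $(H^\ddagger)^{\et}$. The homomorphism of finite \'etale groups $(H^\ddagger)^{\et}_n\to E_n$ is surjective over $K$, hence surjective. So $H^\ddagger_n\to E_n$ is faithfully flat for all $n$, and $B=\ker q$ is a $p$-divisible group.

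The same argument applies to $(H^\dagger)^*\to M^*$. Dualizing, we find that $M\to H^\dagger$ is injective and that its cokernel is a $p$-divisible group. This cokernel and $B$ both have generic fiber $H^f_K/H^\mu_K$, so Theorem \ref{TdJ} identifies them. This gives \eqref{two}, and $f$ is the composite $H^\dagger\to B\to H^\ddagger$.
\end{proof}

\section{Extending extensions by multiplicative groups}\label{s.ext}

Let $X$ be one of the symbols $\cO_K$, $K$, $S$. It stands for the big fppf site in the first two cases, and for the Kummer log flat site in the third. We write $\Ext^i_X$ for Ext groups of abelian sheaves on $X$, and omit the subscript $K$ on the arguments of $\Ext^i_K$. Put $\G=\Gm$ for $X=\cO_K,K$, and $\G=\Gml$ for $X=S$. Since taking generic fibers is exact, it induces maps $\Ext^i_X\to\Ext^i_K$ that respect long exact sequences.

\begin{lem}\label{hilbert}
Let $A$ be an \'etale $p$-divisible group over $\cO_K$.
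\begin{enumerate}[(a)]
\item The map $\Ext^1_S(A,\Gml)\to\Ext^1_K(A,\Gm)$ is surjective.
\item The map $\Ext^2_{\cO_K}(A,\Gm)\to\Ext^2_K(A,\Gm)$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cO_{\ur}$ be the strict henselization of $\cO_K$, let $K_{\ur}$ be its fraction field, and let $\Gamma=\mathrm{Gal}(K_{\ur}/K)$. Finite discrete $\Gamma$-sets are the same as finite \'etale $\cO_K$-schemes, and these define objects of each site $X$. We obtain a morphism $\varepsilon$ from the topos of $X$ to that of discrete $\Gamma$-sets, with
\[R^j\varepsilon_*F=\varinjlim\nolimits_L H^j(X\otimes_{\cO_K}\cO_L,F),\]
where $L$ runs over the finite subextensions of $K_{\ur}/K$. In particular $\varepsilon_*\G$ is $\cO_{\ur}^\times$ for $X=\cO_K$, and it is $K_{\ur}^\times$ for both $X=K$ and $X=S$.

The sheaf $A$ is the pull-back of a discrete $\Gamma$-module, which we also call $A$. Writing $\Ext_\Gamma$ for Ext groups of discrete $\Gamma$-modules, we have a spectral sequence
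\[\Ext^i_\Gamma(A,R^j\varepsilon_*\G)\Longrightarrow\Ext^{i+j}_X(A,\G).\]
Its edge maps $e^i_X\colon\Ext^i_\Gamma(A,\varepsilon_*\G)\to\Ext^i_X(A,\G)$ are obtained by applying $\varepsilon^*$ and pushing out along $\varepsilon^*\varepsilon_*\G\to\G$. They are therefore compatible with passage to the generic fiber.

For $X=K$, Hilbert's Theorem 90 says that $R^1\varepsilon_*\Gm=0$. Hence $e^1_K$ is bijective and $e^2_K$ is injective. Now $e^1_K$ factors as
\[\Ext^1_\Gamma(A,K_{\ur}^\times)\xrightarrow{e_S^1}\Ext^1_S(A,\Gml)\longrightarrow\Ext^1_K(A,\Gm),\]
which proves (a).

For $X=\cO_K$, we have $R^j\varepsilon_*\Gm=0$ for all $j>0$. Indeed, the flat and \'etale cohomology of $\Gm$ agree \cite[III, Thm.~3.9]{Mil}, and $\cO_{\ur}$ is strictly henselian. So $e^2_{\cO_K}$ is bijective, and the map in (b) becomes
\[\Ext^2_\Gamma(A,\cO_{\ur}^\times)\longrightarrow\Ext^2_\Gamma(A,K_{\ur}^\times)\xrightarrow{e^2_K}\Ext^2_K(A,\Gm).\]
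The first arrow is injective because $K_{\ur}^\times=\cO_{\ur}^\times\times\pi^\Z$ as $\Gamma$-modules. This proves (b).
\end{proof}

\begin{prop}\label{decomposition}
Let $H_K\in\bt_K^{\sst}$, with the notation of Lemma \ref{criterion}. There exist an extension $Y$ of $H^\ddagger$ by $M$ over $\cO_K$, and an extension $Z$ of $E$ by $M$ over $S$, such that
\[[H_K]=[Y_K]+q^*[Z_K]\qquad\text{in }\Ext^1_K(H^\ddagger,M).\]
\end{prop}

\begin{proof}
We first replace the coefficients $M$ by $\G$. Let $\Lambda=(M_n^*)_n$ be the Tate module of the \'etale group $M^*$, viewed as a lisse $\Z_p$-sheaf, and let $\Lambda^\vee$ be its $\Z_p$-dual. For a $p$-primary torsion sheaf $F$ on $X$, put $F\otimes\Lambda=\varinjlim_nF_n\otimes\Lambda/p^n$. Each $\Lambda/p^n$ is locally free over $\Z/p^n$. Hence the functors $-\otimes\Lambda$ and $-\otimes\Lambda^\vee$ are exact and adjoint on the category of $p$-primary torsion sheaves, which is closed under extensions. Moreover $M=\mu_{p^\infty}\otimes\Lambda^\vee$. This gives the first of the isomorphisms
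\begin{equation}\label{coefficients}
\Ext^1_X(F,M)\simeq\Ext^1_X(F\otimes\Lambda,\mu_{p^\infty})\simeq\Ext^1_X(F\otimes\Lambda,\G).
\end{equation}
For the second, note that $p$ is invertible on $U=\G/\mu_{p^\infty}$, by the Kummer sequence (which is (L1) when $X=S$). A $p$-primary torsion sheaf has no nonzero map to $U$, and any extension of it by $U$ is split by the $p$-primary torsion subsheaf. The isomorphisms \eqref{coefficients} are natural in $F$ and compatible with generic fibers.

Put $A=E\otimes\Lambda$, an \'etale $p$-divisible group. Tensor the second sequence in \eqref{two} with $\Lambda$ and apply $\Ext^\bullet(-,\Gm)$. Using \eqref{coefficients}, we get a commutative diagram with exact rows
\[\xymatrix@C=14pt@R=18pt{
&\Ext^1_{\cO_K}(H^\ddagger,M)\ar[r]\ar[d]&\Ext^1_{\cO_K}(B,M)\ar[r]^-{\partial}\ar[d]&\Ext^2_{\cO_K}(A,\Gm)\ar[d]\\
\Ext^1_K(E,M)\ar[r]^-{q^*}&\Ext^1_K(H^\ddagger,M)\ar[r]&\Ext^1_K(B,M)\ar[r]&\Ext^2_K(A,\Gm).
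}\]
The generic fiber of the class $[H^\dagger]\in\Ext^1_{\cO_K}(B,M)$ is $[H_K^f]$, which is the image of $[H_K]$. Thus $\partial[H^\dagger]$ vanishes over $K$, and it is zero by Lemma \ref{hilbert}(b). So $[H^\dagger]$ lifts to some $[Y]\in\Ext^1_{\cO_K}(H^\ddagger,M)$.

The difference $[H_K]-[Y_K]$ maps to zero in $\Ext^1_K(B,M)$, so it equals $q^*z$ for some $z\in\Ext^1_K(E,M)$. By \eqref{coefficients} and Lemma \ref{hilbert}(a), $z$ is the generic fiber of a class $[Z]\in\Ext^1_S(E,M)$.
\end{proof}

\section{Log $p$-divisible groups and semistable reduction}\label{s.a}

\subsection{Extending homomorphisms}

\begin{lem}\label{ends}
Let $G\in\bt_{\cO_K}$ be either connected or \'etale, and let $H\in\btlogd$. Then $\Hom(G,H)\to\Hom(G_K,H_K)$ is bijective.
\end{lem}

\begin{proof}
Suppose that $G$ is connected. Then $\Hom(G,H^{\et})=0$, and so $\Hom(G_K,H_K^{\et})=0$ by Theorem \ref{TdJ}. We may thus replace $H$ by $H^\circ$, and Theorem \ref{TdJ} applies again.

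For the \'etale case, we claim that $H_n(U)\to H_n(U_K)$ is bijective whenever $U$ is strict and finite \'etale over $S$. The scheme $U$ is a finite disjoint union of spectra of discrete valuation rings, and $H_n$ is finite over $\cO_K$. So a $K$-morphism $U_K\to H_{n,K}$ extends uniquely to a morphism of $\cO_K$-schemes $g\colon U\to H_n$.

Now $\cM_U$ is the subsheaf of $\cO_U$ of sections that are invertible on $U_K$. The log structure of $H_n$ is trivial on its generic fiber, so $g^{-1}\cM_{H_n}\to\cO_U$ takes values in $\cM_U$. This makes $g$ a morphism of log schemes. Since $\cM_U\to\cO_U$ is injective, a log morphism with source $U$ is determined by its underlying morphism of schemes. Hence $g$ is unique and is a morphism over $S$. The claim follows.

If $G$ is \'etale, the claim for $U=G_n$ extends each $G_{n,K}\to H_{n,K}$ uniquely. Uniqueness, applied to $G_n\times_SG_n$ and to $G_n$, shows that the extensions are additive and compatible as $n$ varies.
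\end{proof}

\begin{prop}\label{ff}
The generic fiber functor $\btlogd\to\bt_K$ is fully faithful.
\end{prop}

\begin{proof}
For $H,H'\in\btlogd$, map the exact sequence
\[0\to\Hom(H^{\et},H')\to\Hom(H,H')\to\Hom(H^\circ,H')\to\Ext^1_S(H^{\et},H')\]
to its counterpart over $K$. By Lemma \ref{ends}, the map is bijective on $\Hom(H^{\et},H')$ and on $\Hom(H^\circ,H')$. It is also injective on the last term. Indeed, an extension $P$ of $H^{\et}$ by $H'$ lies in $\btlogd$ by (L2). By Lemma \ref{ends}, a splitting over $K$ extends to a map $H^{\et}\to P$, and by uniqueness this map is again a splitting. We conclude by the five lemma.
\end{proof}

\subsection{Proof of the first part of Theorem \ref{main}}
In view of Proposition \ref{ff}, only the essential image remains to be found.

Let $H\in\btlogd$. The dual of the connected-\'etale sequence of $H^*$ is an exact sequence $0\to M\to H\to H^\ddagger\to0$, with $M,H^\ddagger\in\bt_{\cO_K}$ and $M$ multiplicative. Being connected, $M$ maps to zero in $H^{\et}$, so $M\subseteq H^\circ$. The subgroups $M_K\subseteq H^\circ_K$ satisfy the condition of Lemma \ref{criterion}, with $H^\dagger=H^\circ$ and $E=H^{\et}$. Hence $H_K\in\bt_K^{\sst}$.

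Conversely, let $H_K\in\bt_K^{\sst}$, and take $Y$ and $Z$ as in Proposition \ref{decomposition}. Regard the $p$-divisible group $Y$ as an extension of $H^\ddagger$ by $M$ over $S$, and form its Baer sum with $q^*Z$. The result lies in $\btlogd$ by (L2), and its generic fiber is isomorphic to $H_K$.\qed

\section{Log $p$-divisible groups and Galois representations}\label{s.b}

From now on we assume $(\ast)$.

\subsection{From semistable reduction to semistable representations}

\begin{prop}\label{forward}
If $H_K\in\bt_K^{\sst}$, then $V_p(H_K)\in\Repq^{\sst,\{0,1\}}(\Galk)$.
\end{prop}

\begin{proof}
By Proposition \ref{decomposition}, $H_K$ is the quotient of $Y_K\times_{E_K}Z_K$ by the antidiagonal copy of $M_K$. So $V_p(H_K)$ is a subquotient of $V_p(Y_K)\oplus V_p(Z_K)$. The first summand is crystalline with weights in $\{0,1\}$, by Theorem \ref{classical}. By (F1), it suffices to treat $W=V_p(Z_K)$, for which we recall the usual argument.

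By (F2) we may assume that $k$ is algebraically closed. There is then an exact sequence
\[0\to\Q_p(1)^s\to W\to\Q_p^r\to0.\]
Kummer theory gives $H^1(\Galk,\Z_p(1))=\pi^{\Z_p}\times(1+\pi\cO_K)$, so the classes of the cocycles $c_x$, for $x\in K^\times$, span $H^1(\Galk,\Q_p(1))$. By (F4), $c_x$ is the coboundary of $t^{-1}u_x\otimes t\in B_{\sst}\otimes\Q_p(1)$. It follows that each basis vector of $\Q_p^r$ lifts to an invariant element of $B_{\sst}\otimes W$. Hence $D_{\sst}(W)$ has dimension $r+s$, and $W$ is semistable. By exactness of $D_{\sst}$, its weights lie in $\{0,1\}$.
\end{proof}

\subsection{From semistable representations to semistable reduction}

\begin{prop}\label{backward}
If $H_K\in\bt_K$ and $V_p(H_K)\in\Repq^{\sst,\{0,1\}}(\Galk)$, then $H_K\in\bt_K^{\sst}$.
\end{prop}

\begin{proof}
Put $T=T_p(H_K)$, $V=V_p(H_K)$ and $D=D_{\sst}(V)$. Then $\Fil^{-1}D_K=D_K$ and $\Fil^1D_K=0$. Using the basis $t^{-1}\otimes t$ of $D_{\sst}(\Q_p(1))$, identify $D_{\sst}(V(1))$ with the space $D$, equipped with the Frobenius $p^{-1}\varphi$, the monodromy $N$, and the filtration $i\mapsto\Fil^{i+1}D_K$.

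The map $N\colon D_{\sst}(V(1))\to D$ is then a morphism of filtered $(\varphi,N)$-modules. It commutes with $N$, and it respects Frobenius because $Np^{-1}\varphi=\varphi N$. The inclusion $N\Fil^{i+1}D_K\subseteq\Fil^iD_K$ holds because the left side is $0$ for $i\ge0$ and the right side is $D_K$ for $i<0$. By (F1), this morphism is $D_{\sst}(\nu)$ for an equivariant map
\[\nu\colon V(1)\longrightarrow V.\]

Define subrepresentations of $V$ by $V^\mu=\im\nu$ and $V^f(1)=\ker\nu$. Exactness gives $D_{\sst}(V^\mu)=ND$ and $D_{\sst}(V^f)=\ker N$. The operator $N$ vanishes on $\ker N$ and on $D/ND$. So $V^f$ and $V/V^\mu$ are crystalline, with weights in $\{0,1\}$.

Next, $\nu$ induces an isomorphism $(V/V^f)(1)\simeq V^\mu$. The weights of the left side lie in $\{1,2\}$ and those of the right side in $\{0,1\}$, so all are equal to $1$. By (F3), $V/V^f\simeq V^\mu(-1)$ is unramified. In particular $V^\mu$ is crystalline. This means that $ND\subseteq\ker N$, and so $V^\mu\subseteq V^f$.

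The saturated sublattices $T^\mu=T\cap V^\mu$ and $T^f=T\cap V^f$ correspond to $p$-divisible subgroups $H^\mu_K\subseteq H^f_K$ of $H_K$. By Theorem \ref{classical}, $H_K^f$ and $H_K/H_K^\mu$ extend over $\cO_K$. Since $T/T^f$ is unramified, $H_K/H_K^f$ extends to an \'etale group. Since $T^\mu(-1)$ is unramified, $H_K^\mu$ extends to a multiplicative group. Lemma \ref{criterion} now applies.
\end{proof}

\subsection{Proof of the second part of Theorem \ref{main}}
By Propositions \ref{forward} and \ref{backward}, the equivalence $T_p\colon\bt_K\isomto\Repz(\Galk)$ restricts to an equivalence $\bt_K^{\sst}\isomto\Repz^{\sst,\{0,1\}}(\Galk)$. Composing it with the equivalence of part (a) gives the assertion for $T_p$. The assertion for $V_p$ follows, because every $\Q_p$-representation contains a stable lattice, and $\Hom_{\Galk}(T,T')\otimes\Q=\Hom_{\Galk}(T\otimes\Q,T'\otimes\Q)$ for all $T,T'\in\Repz(\Galk)$.\qed

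\end{document}
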